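\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comment on the binding of the $1B_u$ state in the dimerised,
extended Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Comment (arXiv:cond-mat/0103186) on work of Chandross and Hicks,
Bursill argues that the $1B_u$ state of the dimerised, extended Hubbard
model is unbound, because a particle-hole separation built from the
density-density correlation function grows linearly with the lattice size
$N$. We decide the question rigorously at weak coupling, for the full
many-body Hamiltonian on arbitrarily large rings and for every dimerisation
$0<\delta<1$. Outside a window of second order in the couplings, the $1B_u$
is bound if $V>U/6$ and unbound if $V<U/6$. To leading order the binding
energy is $\delta(6V-U)^2/[8t(1-\delta^2)]$. In particular, the state is
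bound at weak coupling for the ratio $U=3V$ used in the Comment. We also
prove, at any coupling strength, that an isolated exciton level with
extensive transition strength has separation $N/4+O(1)$ on a ring, however
tightly it is bound. Linear growth of this quantity is therefore not
evidence against binding.
\end{abstract}

\maketitle

In Ref.~\cite{bursill}, Bursill disputes the conclusion of Chandross and
Hicks \cite{chandross} that the $1B_u$ state of the dimerised, extended
Hubbard model is a bound exciton. His evidence is a density matrix
renormalisation group (DMRG) calculation at $U=3t$, $V=t$, $\delta=0.1$.
Following \cite{boman}, he treats the excess density-density correlation
function of the $1B_u$ as a distribution of particle-hole separations, and
finds that its mean grows linearly with the lattice size. He acknowledges
that this interpretation of the correlation function is not rigorous.

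A different measure of separation was proposed in \cite{barford}. Essler,
Gebhard and Jeckelmann \cite{essler} found that measures based on density
correlations give unclear results, and obtained a binding threshold
$V\approx2t$ for the undimerised chain. For the dimerised chain, exciton
energies have been computed by the DMRG \cite{shuai} and by Wannier theory
with second-order corrections \cite{grage}. The latter is the work closest
to ours, but it has no error bounds. The rigorous results known to us
establish the gap of a weakly interacting insulator \cite{stability} and
describe isolated quasi-particle bands \cite{yarotsky,haegeman}. They do
not decide whether a level splits off from the particle-hole continuum.
Here we locate this threshold, and then show why the correlation function
fails to detect it.

The model is $H=H_0+W$, where $q_i=n_i-1$ and
\begin{equation}
H_0=-t\sum_{i,\sigma}[1-(-1)^i\delta]
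(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.}),\qquad
W=\frac U2\sum_iq_i^2+V\sum_iq_iq_{i+1}.
\end{equation}
We set $t=1$. Unless stated otherwise the lattice is a ring of $N=2L$ sites
with $L$ even. Cell $x$ consists of sites $2x-1$ and $2x$. The ground state
is $\Omega$, its energy is $E_0$, and $\langle\,\cdot\,\rangle$ denotes its
expectation. The charge gap is $E_g=E(N+1)+E(N-1)-2E(N)$, where $E(n)$ is
the lowest energy with $n$ electrons.

Let $\mathcal K$ be the space of half-filled singlets that are orthogonal
to $\Omega$ and have the same crystal momentum. The $1B_u$ is the lowest
state $X\in\mathcal K$ that is odd, relative to $\Omega$, under inversion
and under charge conjugation. We write $E_X$ for its excitation energy and
put $E_b=E_g-E_X$. On a ring the role of the dipole operator is played by
the staggered charge, which has the same symmetry. We define
\begin{equation}
Q=\sum_xQ_x,\qquad Q_x=q_{2x-1}-q_{2x},\qquad
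f=\frac1N|\langle X|Q|\Omega\rangle|^2 .
\end{equation}
The excess correlation function of \cite{boman,bursill} is
$C(i,j)=\langle X|q_iq_j|X\rangle-\langle q_iq_j\rangle$. On a ring we let
$C_N(l)$ be the average of $C(i,i+l)$ over $i$. The separation is then
\begin{equation}
\ell_N=\frac{\sum_l l\,|C_N(l)|}{\sum_l|C_N(l)|},
\qquad l\ \text{odd},\quad 0<l<N/2 .
\label{sep}
\end{equation}

\medskip
\noindent{\bf Theorem 1.} {\em Fix $0<\delta<1$ and put $\lambda=|U|+|V|$.
There are positive constants $\lambda_0,c,C$, depending only on $\delta$,
such that for $0<\lambda\le\lambda_0$ and all $N\ge2\lambda^{-3}$,
\begin{equation}
\left|\sqrt{(E_b)_+}-\sqrt{\frac{\delta}{8(1-\delta^2)}}\;(6V-U)_+\right|
\le C\lambda^2,
\label{main}
\end{equation}
where $(x)_+=\max(x,0)$. Moreover:

(a) If $6V-U\ge C\lambda^2$, the $1B_u$ is non-degenerate in $\mathcal K$,
it is the only level of $\mathcal K$ below the charge gap, and
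$f\ge c(6V-U)$.

(b) If $U-6V\ge C\lambda^2$, no level of $\mathcal K$ lies below the charge
gap, $0\le E_X-E_g\le C/N^2$, and $f\le C/[(U-6V)N^2]$.}

\medskip
\noindent{\bf Theorem 2.} {\em Let $U$, $V$ and $\delta$ be arbitrary.
Suppose that, along a sequence of rings and with $\Delta_0,f_0>0$
independent of $N$: (i) $H$ has a unique ground state in Fock space, with
gap at least $\Delta_0$; (ii) the $1B_u$ is non-degenerate in $\mathcal K$
and at least $\Delta_0$ from its other levels; (iii) $f\ge f_0$. Then, for
every $n$ and for $0\le l\le N/2$,
\begin{equation}
NC_N(l)=2f(-1)^l+O\big((1+l)^{-n}\big),\qquad \ell_N=\frac N4+O(1).
\label{plateau}
\end{equation}
These hypotheses hold throughout case (a) of Theorem 1.}

\medskip
Both proofs use the following language. Constants $c,C,C_n$ may change from
line to line but never depend on $N$, and in the proof of Theorem 1 they do
not depend on $U$ or $V$. We write $A=O_x(\eta)$ if $A$ has definite fermion
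parity, $\|A\|\le C\eta$, and for all $n$ and $r$ there is an operator of the
same parity, supported within $r$ cells of $x$, whose distance from $A$ is
at most $C_n\eta(1+r)^{-n}$. The commutator of such an $A$ with a sum of even
terms $K_y=O_y(\eta')$ is $O_x(\eta\eta')$. We use two standard
consequences of the Lieb-Robinson bounds for fermions \cite{nsy}.

(L1) If $H$ has even, exponentially decaying interactions, then
$\tau_s(A)=e^{iHs}Ae^{-iHs}$ is again $O_x(\eta)$, with each $C_n$ growing
at most as a power of $|s|$.

(L2) Evolution for at most unit time under a time-dependent sum of even
Hermitian terms $K_y=O_y(1)$ also preserves the class $O_x(\eta)$.

We also need truncated expectations (cumulants, with the usual fermionic
signs). Let $A_j=O_{x_j}(\eta_j)$ for $j=1,\dots,p$, with $p\le4$, and let
$d$ be the diameter of $\{x_j\}$. In an even product state, or for even
operators in an exponentially clustering state,
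\begin{equation}
|\langle A_1;\dots;A_p\rangle|\le C_n\,\eta_1\cdots\eta_p\,(1+d)^{-n}.
\label{cum}
\end{equation}
To see this, divide the points into two groups at least $d/3$ apart, and
replace each operator by its approximant of radius $d/12$. All moments then
factorise between the groups, exactly or up to an exponentially small
error. A cumulant vanishes when they factorise.

\medskip
We now prove Theorem 1. The binding energy is only of order $\lambda^2$, so
the self-energies of the particle and the hole must be treated exactly. We
construct exact one-particle states near the band edge, and show that every
remaining error is controlled by the relative kinetic energy or by the
amplitude for the particle and the hole to meet.

{\em Step 1: the ground state.} Multiply the fermion operators of cell $x$
by $(-1)^x$, and let $c^{\rm o}_k$, $c^{\rm e}_k$ be their Fourier
transforms on the odd and even sites. Write
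$1+\delta-(1-\delta)e^{-ik}=\varepsilon(k)e^{i\theta(k)}$. The real part is
positive, so $\varepsilon$ and $\theta$ are analytic and periodic. Put
\[
u_k=\frac{e^{-i\theta/2}c^{\rm o}_k-e^{i\theta/2}c^{\rm e}_k}{\sqrt2},
\qquad
v_k=\frac{e^{-i\theta/2}c^{\rm o}_k+e^{i\theta/2}c^{\rm e}_k}{\sqrt2}.
\]
After dropping a constant from $H_0$,
\begin{equation}
H_0=\sum_{k,\sigma}\varepsilon(k)
(u^\dagger_{k\sigma}u_{k\sigma}+v_{k\sigma}v^\dagger_{k\sigma}),\qquad
Q=\sum_{k,\sigma}(u^\dagger_{k\sigma}v_{k\sigma}+{\rm h.c.}).
\label{bands}
\end{equation}
Here $\varepsilon(k)^2=\Delta^2+4(1-\delta^2)\sin^2(k/2)$ with
$\Delta=2\delta$. Thus $\varepsilon(k)=\Delta+k^2/2m+O(k^4)$, where
$m=2\delta/(1-\delta^2)$.

The Wannier operators $a^+_{x\sigma}=u^\dagger_{x\sigma}$ and
$a^-_{x\sigma}=v_{x\sigma}$ create a particle and a hole. Throughout this
proof, supports refer to these modes. The free ground state $\Omega_0$ is
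then a product state, $H$ has exponentially decaying interactions, and
$W=\sum_xW_x$ with $W_x=O_x(\lambda)$. If $\mathcal N$ counts particles and
holes, then $H_0\ge\Delta\mathcal N$.

We use the spectral flow \cite{flow} as in the stability proofs of
\cite{stability}, and recall the argument because we need more than the gap.
Suppose that for $0\le\nu\le\nu_1\le1$ the operator $H_\nu=H_0+\nu W$ has a
unique ground state $\Omega_\nu$ with gap at least $\Delta/2$. Choose a real,
even Schwartz function $F_0$ whose transform
$\hat F_0(E)=\int F_0(s)e^{iEs}ds$ equals 1 at $E=0$ and vanishes for
$|E|\ge\Delta/2$. Let $G$ be odd, with $G(s)=\int_s^\infty F_0$ for $s>0$.
With $\tau^\nu$ the evolution under $H_\nu$, define
\[
K_\nu=\int G(s)\tau^\nu_s(W)\,ds,\qquad
\partial_\nu\mathcal U_\nu=iK_\nu\mathcal U_\nu,\qquad \mathcal U_0=1 .
\]
Integration by parts gives $W+i[H_\nu,K_\nu]=\int F_0(s)\tau^\nu_s(W)\,ds$.
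The matrix elements of this identity between $\Omega_\nu$ and the excited
states show that $iK_\nu\Omega_\nu$ is the first-order perturbation of
$\Omega_\nu$. Hence $\mathcal U_\nu\Omega_0=\Omega_\nu$, up to a phase.
Integrating over $\nu$, we find that
$\mathcal U_{\nu_1}^\dagger H_{\nu_1}\mathcal U_{\nu_1}$, less its ground
state energy, equals $H_0+\sum_x\Phi_x$, where
\[
\Phi_x=\int_0^{\nu_1}d\nu\;\mathcal U_\nu^\dagger
\Big[\int F_0(s)\tau^\nu_s(W_x)\,ds
-\langle\Omega_\nu|W_x|\Omega_\nu\rangle\Big]\mathcal U_\nu .
\]
Each $\Phi_x$ is even and Hermitian, annihilates $\Omega_0$, and is
$O_x(\lambda)$ by (L1) and (L2).

Let $\Phi_{x,r}$ be the partial expectation of $\Phi_x$ in the vacuum of the
modes more than $r$ cells from $x$, and put $\Phi_{x,-1}=0$. The difference
$\Phi_{x,r}-\Phi_{x,r-1}$ is supported within $r$ cells of $x$, annihilates
the vacuum there, and has norm at most $C\lambda(1+r)^{-3}$. It is therefore
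bounded, with either sign, by this norm times the number of particles and
holes in its support. Summing over $x$ and $r$ gives
$\pm\sum_x\Phi_x\le C\lambda\mathcal N$. The gap at $\nu_1$ is thus at least
$(1-C\lambda)\Delta>\Delta/2$, and by continuity we may take $\nu_1=1$. With
$\mathcal U=\mathcal U_1$ we have $\Omega=\mathcal U\Omega_0$ and
\begin{equation}
(1-C\lambda)H_0\le\mathcal U^\dagger(H-E_0)\,\mathcal U\le(1+C\lambda)H_0 .
\label{rel}
\end{equation}

The unitary $\mathcal U$ commutes with the symmetries of the model. Since
$K_\nu$ is a sum of terms $O_x(\lambda)$,
\begin{equation}
A=O_x(\eta)\quad\Longrightarrow\quad
\mathcal U^\dagger A\,\mathcal U-A=O_x(\lambda\eta).
\label{close}
\end{equation}
It follows that (\ref{cum}) holds in $\Omega$, for operators of either
parity. The difference between a cumulant in $\Omega$ and the same cumulant
in $\Omega_0$ obeys (\ref{cum}) with an extra factor $\lambda$.

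{\em Step 2: dressed particles and holes.} For any family $A_x$ write
$A_k=L^{-1/2}\sum_xe^{ikx}A_x$, so that
$[H_0,a^\pm_k]=\varepsilon(k)a^\pm_k$. We suppress the labels $\pm$ and
$\sigma$ where possible, and call $k$ {\em low} if
$\varepsilon(k)\le2\Delta$. We filter in energy, as in \cite{haegeman}.
Choose a Schwartz function $F$ with $\hat F=1$ on $[0,2\Delta]$ and
$\hat F=0$ on $[5\Delta/2,\infty)$, and set
\[
\beta_x=a_x+\int F(s)\,[\tau_s(a_x)-\tau^0_s(a_x)]\,ds .
\]
Duhamel's formula and (L1) give $\beta_x-a_x=O_x(\lambda)$.

For low $k$ we have $\beta_k\Omega=\hat F(H-E_0)a_k\Omega$. In the sector with
the charge, $S^z$ and momentum of this vector, $H_0$ has one eigenvalue
$\varepsilon(k)$ and all others are at least $3\Delta$. By (\ref{rel}),
$H-E_0$ has exactly one eigenvalue below $5\Delta/2$ there. Hence
$\beta_k\Omega$ is a multiple of the lowest eigenvector of the sector.

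By (\ref{cum}) and (\ref{close}), the Fourier coefficients of
$\|\beta_k\Omega\|^2-1$ are at most $C_n\lambda(1+|x|)^{-n}$. This function
therefore has a periodic extension whose derivatives are all $O(\lambda)$.
The same is then true of $\|\beta_k\Omega\|^{-1}-1$. For all $k$ define
\[
b_k=\frac{\beta_k}{\|\beta_k\Omega\|},\qquad
\omega(k)=\langle b_k^\dagger[H,b_k]\rangle,\qquad
D_k=[H,b_k]-\omega(k)b_k .
\]
Then $b_x-a_x$ and $[H,b_x]-[H_0,a_x]$ are $O_x(\lambda)$. So the Fourier
coefficients of $\omega-\varepsilon$ are at most $C_n\lambda(1+|x|)^{-n}$,
and $D_x=O_x(\lambda)$. Furthermore,
\begin{equation}
\langle b_k^\dagger D_k\rangle=0\ \ \text{for all }k,\qquad
D_k\Omega=0\ \ \text{for low }k .
\label{defect}
\end{equation}

Since $H$ is real, $\omega(k)=\omega(-k)$ for low $k$. There
$\omega-\varepsilon$ equals its cosine series, so it differs from its value
at $k=0$ by $O(\lambda k^2)$. For the other momenta
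$\varepsilon(k)-\Delta\ge\Delta$. Thus, for all $k$,
\begin{equation}
\omega(k)-\omega(0)=[1+O(\lambda)]\,[\varepsilon(k)-\Delta].
\label{disp}
\end{equation}
In every other sector of charge $\pm1$ we have $H_0\ge2\Delta$. Hence
(\ref{rel}) and (\ref{disp}) give the charge gap exactly:
$E_g=\omega_+(0)+\omega_-(0)=2\Delta+O(\lambda)$.

{\em Step 3: pair states.} Let $\phi\in\ell^2(\mathbb Z_L)$ be a function of
the relative coordinate $r$, and let $p$ be the conjugate momentum. We call
an operator on this space a {\em contact operator of size} $\eta$ if its
kernel is at most $C_n\eta(1+|r|)^{-n}(1+|r'|)^{-n}$ for all $n$. It can then
be written as $wYw$, where $w(r)=(1+|r|)^{-2}$ and $\|Y\|\le C\eta$.

Let $A$ and $B$ be translation-covariant families of odd operators, of sizes
$\eta_A$ and $\eta_B$, with the charge and spin of $a^+$ and $a^-$
respectively. With $P=1-|\Omega\rangle\langle\Omega|$, define a map into
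$\mathcal K$ by
\[
\Gamma[A,B]\,\phi=(2L)^{-1/2}P\sum_{x,r,\sigma}
\phi(r)A_{x+r,\sigma}B_{x\sigma}\,\Omega .
\]
Expand $\langle B'^\dagger A'^\dagger PAB\rangle$ in cumulants. The pairing
$\langle B'^\dagger A'^\dagger\rangle\langle AB\rangle$ is removed by $P$.
The pairing $\langle B'^\dagger A\rangle\langle A'^\dagger B\rangle$ vanishes
by charge conservation. One pairing and the fourth cumulant remain, so
(\ref{cum}) gives
\begin{equation}
\Gamma[A',B']^\dagger\,\Gamma[A,B]
=\langle A'^\dagger_pA_p\rangle\langle B'^\dagger_{-p}B_{-p}\rangle
+\big(\text{contact, of size }\eta_A\eta_B\eta_{A'}\eta_{B'}\big).
\label{gram}
\end{equation}
The first term is a multiplication operator in $p$. In particular
$\|\Gamma[A,B]\|\le C\eta_A\eta_B$. The same statements hold with $\Omega_0$
in place of $\Omega$.

Put $J=\Gamma[b^+,b^-]$, and let $J_0$ be the corresponding map built from
$a^\pm$ and $\Omega_0$. The latter is an isometry onto the zero-momentum
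singlets with one particle and one hole. The fourth cumulants of the $a$'s
vanish in $\Omega_0$. Hence (\ref{close}) and (\ref{gram}) give
\begin{equation}
J^\dagger J=1+S,\qquad \|\mathcal U^\dagger J-J_0\|\le C\lambda,
\label{J}
\end{equation}
where $S$ is a contact operator of size $\lambda$.

Let $\mathcal H=H-E_0-E_g$ on $\mathcal K$. Commuting $H$ through the two
operators in $J$, we obtain
\[
\mathcal HJ=JT+R,\qquad R=\Gamma[D^+,b^-]+\Gamma[b^+,D^-],
\]
where $T(p)=\omega_+(p)+\omega_-(-p)-E_g$. By (\ref{disp}),
$T=[1+O(\lambda)]T_0$ with $T_0(p)=2[\varepsilon(p)-\Delta]$.

Now apply (\ref{defect}) in (\ref{gram}). The multiplication part of
$J^\dagger R$ vanishes. That of $R^\dagger R$ is $O(\lambda^2)$ and vanishes
for low $p$. Therefore
\begin{equation}
J^\dagger\mathcal HJ=T+\mathcal V,\qquad
R^\dagger R\le C\lambda^2(T_0+w^2),
\label{eff}
\end{equation}
where $\mathcal V=ST+J^\dagger R$ is a Hermitian contact operator of size
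$\lambda$.

We need one number, the sum of the kernel of $\mathcal V$. Since $T(0)=0$,
\[
\sum_{r,r'}\mathcal V(r,r')=\frac L2\sum_{\sigma,\sigma'}\Big[
\langle b^{-\dagger}_{\sigma'};b^{+\dagger}_{\sigma'};D^+_\sigma;b^-_\sigma\rangle
+\langle b^{-\dagger}_{\sigma'};b^{+\dagger}_{\sigma'};b^+_\sigma;D^-_\sigma\rangle
\Big],
\]
with every operator taken at $k=0$. Writing $b=a+a'$, we have at this
momentum
\[
D=[W,a]+\big([H_0,a']-\Delta a'\big)-\big(\omega(0)-\Delta\big)a+\cdots,
\]
where the omitted term comes from a family $O_x(\lambda^2)$. At a cost
$O(\lambda^2)$ in the sum, we may drop that term and replace $b$ by $a$ and
$\Omega$ by $\Omega_0$.

The third term of $D$ then contributes nothing, by Wick's theorem. Nor does
the second. Indeed, $\Omega_0$ is stationary, so the four cumulants obtained
by commuting $H_0$ with one entry add up to zero. The other three entries
carry energies $-\Delta$, $-\Delta$ and $\Delta$, so $[H_0,a']$ acts as
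$\Delta a'$.

In the first term only the normal-ordered quartic part $W_4$ of $W$
survives. It gives $L\langle\psi|W_4|\psi\rangle$, where
$\psi=2^{-1/2}\sum_\sigma u^\dagger_{0\sigma}v_{0\sigma}\Omega_0$ is the
band-edge singlet. This is the usual matrix element of Wannier theory
\cite{grage}, twice the exchange integral minus the direct integral. Both
band-edge orbitals have density $1/N$ on every site, and their product is
$(-1)^{i+1}/N$. The direct integral is thus $(U+2V)/N$ and the exchange
integral is $(U-2V)/N$. Hence
\begin{equation}
\sum_{r,r'}\mathcal V(r,r')=g+O(\lambda^2),\qquad
g=\frac{2(U-2V)-(U+2V)}2=\frac{U-6V}2 .
\label{g}
\end{equation}

{\em Step 4: the remaining states.} Every $\Psi\in\mathcal K$ can be written
as $J\phi+\chi$, with $\chi\in\mathcal K$ orthogonal to the range of $J$. By
(\ref{J}), the component of $\mathcal U^\dagger\chi$ with $\mathcal N=2$ has
norm at most $C\lambda\|\chi\|$. The rest has $\mathcal N\ge4$. So
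(\ref{rel}) gives
\[
\langle\chi|\mathcal H|\chi\rangle\ge(2\Delta-C\lambda)\|\chi\|^2
\ge\Delta\|\chi\|^2 .
\]
The cross term is $2\,{\rm Re}\langle\chi|R\phi\rangle$, whose modulus is at
most $\frac\Delta2\|\chi\|^2+\frac2\Delta\|R\phi\|^2$. With (\ref{eff}) we
obtain
\begin{equation}
\langle\Psi|\mathcal H|\Psi\rangle\ge
\langle\phi|h_-|\phi\rangle+\tfrac12\Delta\|\chi\|^2,\qquad
\langle J\phi|\mathcal H|J\phi\rangle\le\langle\phi|h_+|\phi\rangle,
\label{sandwich}
\end{equation}
where
\[
h_+=(1+C\lambda)T_0+\mathcal V,\qquad
h_-=(1-C\lambda)T_0+\mathcal V-C\lambda^2w^2 .
\]
Apart from a factor $1+O(\lambda)$, each of these has the form
\[
h=T_0+wYw,\qquad Y=Y^\dagger,\qquad \|Y\|\le C\lambda,\qquad
\gamma\equiv\langle w|Y|w\rangle=g+O(\lambda^2).
\]

{\em Step 5: the relative motion.} We analyse $h$ by the weak-coupling
method of Simon \cite{simon}, adapted to a ring. Write $w\phi=\phi(0)w+\xi$.
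The Schwarz inequality gives
$|\phi(r)-\phi(0)|^2\le C|r|\langle\phi|T_0|\phi\rangle$, and hence
$\|\xi\|^2\le C\langle\phi|T_0|\phi\rangle$. For small $\lambda$ it follows
that
\begin{equation}
\big|\langle\phi|wYw|\phi\rangle-\gamma|\phi(0)|^2\big|
\le\tfrac12\langle\phi|T_0|\phi\rangle+C\lambda^2|\phi(0)|^2 .
\label{form}
\end{equation}
Thus $h\ge0$ on the subspace $\phi(0)=0$, and $h\ge0$ everywhere if
$\gamma\ge C\lambda^2$.

For $e>0$ define $\kappa>0$ by $me=2\cosh\kappa-2$, and let
$T_1(p)=(2-2\cos p)/m$. The kernel of $(T_1+e)^{-1}$ is
\[
\mathcal G(r)=\frac{m\cosh[\kappa(L/2-|r|)]}{2\sinh\kappa\,\sinh(\kappa L/2)},
\qquad |\mathcal G(r)-\mathcal G(0)|\le\frac{m|r|}2 .
\]
Both $T_0$ and $T_1$ are at least $cp^2$, and they differ by $O(p^4)$. So
$(T_0+e)^{-1}-(T_1+e)^{-1}$ is bounded uniformly in $e$ and $L$.
Consequently
\[
w(T_0+e)^{-1}w=\mathcal G(0)|w\rangle\langle w|+M_e,\qquad\|M_e\|\le C .
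\]
The number $-e$ is an eigenvalue of $h$ exactly when $1+Yw(T_0+e)^{-1}w$ is
singular, that is, when
\begin{equation}
1+\mathcal G(0)\,\langle w|(1+YM_e)^{-1}Y|w\rangle=0 .
\label{bs}
\end{equation}
The matrix element is real, continuous in $e$, and equal to
$\gamma+O(\lambda^2)$. Also $\mathcal G(0)$ runs from $\infty$ to $0$ as $e$
increases. So (\ref{bs}) has a solution if $\gamma\le-C\lambda^2$, and any
solution satisfies
\[
\sinh\kappa\,\tanh(\kappa L/2)=-m\gamma/2+O(\lambda^2).
\]
Recall that $L\ge\lambda^{-3}$. If $\kappa\ge\lambda^2$, the hyperbolic
tangent is $1+O(\lambda)$, and $\kappa=-m\gamma/2+O(\lambda^2)$. If
$\kappa<\lambda^2$, then $\gamma=O(\lambda^2)$. Setting $e=0$ when there is
no negative eigenvalue, we have in every case
\begin{equation}
\sqrt e=\tfrac12\sqrt m\,(-g)_++O(\lambda^2).
\label{e}
\end{equation}

{\em Step 6: the $1B_u$ state.} By (\ref{J}), (\ref{sandwich}) and the
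variational principle, (\ref{e}) also describes the negative part of the
lowest eigenvalue of $\mathcal H$. By (\ref{form}), $\mathcal H$ is
non-negative on a subspace of codimension one, so it has at most one
negative eigenvalue.

Put $y=L^{-1/2}PQ\Omega$, and let $\phi_0(r)=\delta_{r,0}$. From
(\ref{bands}), $L^{-1/2}Q\Omega_0=\sqrt2J_0\phi_0$. Then (\ref{cum}),
(\ref{close}) and (\ref{J}) give $\|y-\sqrt2J\phi_0\|\le C\lambda$. For any
normalised $\Psi=J\phi+\chi$ we therefore have
\begin{equation}
|\langle\Psi|y\rangle|=\sqrt2\,|\phi(0)|+O(\lambda).
\label{overlap}
\end{equation}

In case (a), $g\le-C_1\lambda^2$, where we may take $C_1$ as large as we
wish. There is then exactly one negative eigenvalue $-e$, and $e\ge mg^2/8$.
For its eigenvector, (\ref{sandwich}) and (\ref{form}) give
$e\le2|g||\phi(0)|^2$, so $|\phi(0)|^2\ge m|g|/16$. For large $C_1$ this
dominates the error in (\ref{overlap}), and
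$|\langle\Psi|y\rangle|^2\ge c|g|$. The eigenvector is non-degenerate and
overlaps $Q\Omega$, so it has the symmetry of $Q\Omega$ and is the $1B_u$.
This proves (a), and (\ref{main}) follows from (\ref{e}). Outside case (a),
(\ref{e}) shows that $\mathcal H\ge-C\lambda^4$, which again gives
(\ref{main}).

In case (b), $\mathcal H\ge0$ by (\ref{sandwich}) and (\ref{form}). Take
$\phi(r)\propto|\sin(\pi r/L)|$, normalised. It vanishes at $r=0$, so
$\langle\phi|h_+|\phi\rangle\le C/N^2$. Since $\phi$ is even, $J_0\phi$ is a
function of $H_0$ applied to $Q\Omega_0$, and has the symmetry of the
$1B_u$. By (\ref{J}), the component of $J\phi$ with this symmetry has norm
$1-O(\lambda)$. As $\mathcal H\ge0$, projecting onto that component cannot
increase the quadratic form. Hence $E_X-E_g\le C/N^2$.

Now decompose $X$ itself as $J\phi+\chi$. Equations (\ref{sandwich}) and
(\ref{form}) give
\[
\langle\phi|T_0|\phi\rangle+g|\phi(0)|^2+\|\chi\|^2\le C/N^2 .
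\]
The function $(J^\dagger y)(r)$ is a sum of third cumulants, so it decays
faster than any power of $r$. Also $\|y\|\le C$. Thus
\[
|\langle X|y\rangle|\le C\big(\|w\phi\|+\|\chi\|\big)\le\frac C{N\sqrt g}.
\]
This proves (b) and completes the proof of Theorem 1. \hfill$\square$

\medskip
We turn to the correlation function. Here the coupling is arbitrary, and
supports refer to the original sites. A unique ground state with a uniform
gap clusters exponentially \cite{koma}: for even operators with supports
$Z$ and $Z'$ a distance $d$ apart,
$|\langle A;A'\rangle|\le C|Z||Z'|\,\|A\|\|A'\|e^{-cd}$. So (\ref{cum}) holds
under hypothesis (i). Charge conjugation gives $\langle q_i\rangle=0$.

Consider first, on a ring or on an open chain, any normalised superposition
of localised excitations,
\begin{equation}
X=B\Omega,\qquad B=\sum_xB_x,\qquad B_x=O_x(N^{-1/2}),\qquad
\langle B_x\rangle=0,
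\label{local}
\end{equation}
with $B_x$ even and neutral. In such a state the particle and the hole stay
together. All one-point functions vanish, so
\[
\langle B^\dagger q_iq_jB\rangle=
\langle B^\dagger B\rangle\langle q_iq_j\rangle
+\langle B^\dagger q_i\rangle\langle q_jB\rangle
+\langle B^\dagger q_j\rangle\langle q_iB\rangle
+\sum_{x,x'}\langle B_x^\dagger;q_i;q_j;B_{x'}\rangle .
\]
Let $\rho_i=\langle\Omega|q_i|X\rangle$ be the transition density. By
(\ref{cum}),
\begin{equation}
C(i,j)=2\,{\rm Re}\,\bar\rho_i\rho_j+O\big(N^{-1}(1+|i-j|)^{-n}\big).
\label{split}
\end{equation}
The first term describes the absorption of the whole exciton at one site and
its re-creation at the other. It does not measure a particle-hole distance,
and it need not decay with $|i-j|$.

To prove Theorem 2 we show, by the filtering argument of \cite{haegeman},
that the $1B_u$ has the form (\ref{local}). Choose a Schwartz function $F_1$
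with $\hat F_1(0)=1$ and $\hat F_1(E)=0$ for $|E|\ge\Delta_0$, and set
\[
B_x=\frac1{\langle X|Q|\Omega\rangle}
\int F_1(s)\,e^{-iE_Xs}\,\tau_s(Q_x)\,ds .
\]
Since $Q\Omega\in\mathcal K$, hypothesis (ii) gives $\sum_xB_x\Omega=X$.
Hypothesis (iii) and (L1) give $B_x=O_x(N^{-1/2})$, and
$\langle B_x\rangle=0$ because $\langle Q_x\rangle=0$.

By translation invariance $\rho_i$ depends only on the parity of $i$, and
$\sum_i\rho_i=0$ by charge conservation. Hence
$\rho_i=(-1)^{i+1}\langle\Omega|Q|X\rangle/N$, and (\ref{split}) becomes the
first formula in (\ref{plateau}). The numerator of (\ref{sep}) is then
$fN/8+O(1/N)$ and the denominator is $f/2+O(1/N)$, which gives the second
formula. In case (a) of Theorem 1, hypothesis (i) follows from (\ref{rel}),
and (ii) and (iii) follow from (\ref{main}) and statement (a).
\hfill$\square$

\medskip
The value $N/4$ is also the mean distance between two independent, uniformly
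distributed points on the ring. The criterion thus assigns to a bound,
optically allowed exciton the separation of a free pair. It was calibrated
for bound states in \cite{boman} at $t=0$, where $\rho_i=0$. The transition
density also vanishes for states with the charge conjugation parity of the
ground state, so the difficulty does not arise for the $A_g$ states studied
there.

The same effect occurs on the open chains of \cite{bursill}, where $i$ and
$i+l$ are placed about the centre and $l$ runs up to $N$. Suppose that a
state of the form (\ref{local}) has the standing-wave transition density
$\rho_i=(-1)^iN^{-1/2}[\rho\sin(\pi i/N)+o(1)]$, with $\rho\ne0$. Then
(\ref{split}) gives
\begin{equation}
\frac{\ell_N}N\to
\frac{\int_0^1z\cos^2(\pi z/2)\,dz}{\int_0^1\cos^2(\pi z/2)\,dz}
=\frac12-\frac2{\pi^2}.
\label{open}
\end{equation}

We have not proved this profile for general couplings, but it is exact in
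the following limit. Take $\delta=1$ and $U=3V\to0^+$ at fixed $N\ge4$, and
apply degenerate perturbation theory to the singlets with one particle and
one hole. A pair on different dimers has first-order energy $V$, or $3V/4$
if the dimers are adjacent. It cannot move, because the charge of each dimer
is conserved. A pair on one dimer has first-order energy $(U-V)/2=V$ and
hops with amplitude $-V/2$. The lowest state is therefore the single-dimer
exciton with amplitude $\psi_x=[2/(L+1)]^{1/2}\sin[\pi x/(L+1)]$, whose
first-order energy is $V[1-\cos(\pi/(L+1))]\le V/2$. This is the $1B_u$. On
dimer $x$ it has $\rho_i=(-1)^{i+1}\psi_x/\sqrt2$, so (\ref{open}) holds,
although the particle and the hole never occupy different dimers.

To summarise, at weak coupling the $1B_u$ is bound for $V>U/6$ and unbound
for $V<U/6$, up to a shift of the boundary by $O(\lambda^2)$. For the ratios
$V/U=1/3$ of \cite{bursill} and $V/U=0.4$ of \cite{boman}, at $\delta=0.1$
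and sufficiently small $U>0$, it is bound and yet $\ell_N$ grows linearly
with $N$. It is bound in the spatial sense (\ref{local}), as well as lying
below the charge gap. No other optical or $A_g$ singlet of zero momentum
lies below that gap, in agreement with the picture of Chandross and Hicks.
The transition strength $f$ does distinguish the two regimes, since it stays
bounded away from zero in one and is $O(N^{-2})$ in the other. If the
correlation function is used, the transition-density term should first be
subtracted. By (\ref{plateau}), what remains of $NC_N(l)$ has all its
moments bounded uniformly in $N$.

Finally, we have not estimated $\lambda_0$, and Theorem 1 does not settle
the intermediate-coupling point $U=3t$, $V=t$. Theorem 2 has no restriction
on the coupling, and shows that a bound, optically allowed $1B_u$ at that
point would also give linear growth of $\ell_N$. For the nearby value
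$V=1.2t$, the ground state to $1B_u$ dipole moments $\mu$ in Table II of
\cite{boman} have $\mu^2/N$ between $0.45$ and $0.50$ for $10\le N\le50$.
This is the scaling expected of a bound exciton, but on chains of that
length it is an indication and not a proof.

\end{document}
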